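\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
\large{\bf Exact Cosmology from Inflation to Dark Energy in Myrzakulov Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct exact flat cosmologies in Myrzakulov gravity, $F(R,T)=R+\lambda T$, which contain only radiation and dust and pass through inflation, a radiation era, a matter era and late acceleration. We first obtain a necessary and sufficient condition for the deformation functions $u,v$ of the theory to come from a local connection, and find that the commonly fitted choices violate it. We then give an explicit connection, adapted to a time foliation, for which gravity has only its two tensor degrees of freedom. Two models are solved. One contains the known hyperbolic solutions as a limit, and the dark energy of the other crosses the phantom divide. We derive the quadratic action for perturbations at all wavelengths. There is never a ghost, the squared sound speed is positive at every wavelength throughout inflation, and afterwards only Jeans-type growth remains. Vacuum fluctuations of the radiation give $n_s-1=n_T=-2\epsilon/(1-\epsilon)$ and $r=48c_I^{\,4-n_s}$, where $\epsilon$ and $c_I$ are constants in the connection. The observed spectrum is thus obtained without an inflaton or any other new propagating field. As in other inflationary models driven by radiation, the fluid description has to be extrapolated above the Planck density.
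\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Supernovae show that the universe accelerates today \cite{Riess,Perlmutter}, and the microwave background points to an earlier accelerated era with a slightly red spectrum of fluctuations \cite{Planck}. Baryon acoustic data also hint that dark energy has passed from phantom to quintessence behaviour \cite{DESI}. General relativity (GR) needs a separate source for each accelerated era. It is natural to ask whether geometry can supply both.

Myrzakulov gravity \cite{M1} addresses this question with a metric connection that has both curvature and torsion. In cosmological work the connection is usually left unspecified and is represented by two functions $u$ and $v$, whose geometrical meaning was left open in \cite{M2}. The mini-superspace equations were obtained in \cite{SMMY}, compared with data in \cite{ABS} and studied as a dynamical system in \cite{PBS}. Inflation was treated in \cite{SMMY} for the background only. Bounces were reconstructed in \cite{LNS}, where the usual Mukhanov--Sasaki equation was adopted for the perturbations. The functions $u,v$ are defined only on homogeneous backgrounds, so they cannot determine such an equation. Maurya and Myrzakulov \cite{MM} found two exact dust solutions for $F=R+\lambda T$. These pass from deceleration to acceleration but, as the authors point out, contain no inflation.

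The idea that a modified Friedmann equation can make radiation inflate the universe appears in teleparallel gravity \cite{FF} and in geometric inflation \cite{GI}, where it has also been joined to late acceleration \cite{JA}. Perturbations are a known difficulty. The cubic curvature model has an anisotropic instability \cite{PDS}, and the origin of the primordial spectrum is one of the reasons given in \cite{EVV} for restoring a scalar field. A different line of work modifies gravity without adding degrees of freedom. It includes the cuscuton \cite{ACG}, the VCDM theory \cite{VCDM} and theories with auxiliary constraints \cite{YOGM}. These allow phantom crossing \cite{ADM} and a Genesis phase \cite{GMMP}, while the recent inflationary model \cite{SDK} uses a canonical inflaton.

Here we specify the connection and obtain, from one action, an exact history with all four eras together with its perturbations. The background mechanism is that of \cite{FF,GI,VCDM}. The constraint we use is of a type introduced in \cite{YOGM}, and we impose it through a Laplacian as in \cite{SDK}. The main new step is the exact formula \eqref{ceff} for the sound speed. It shows that inflation driven by radiation is unstable in VCDM. It also shows that one spatial-curvature term in the constraint removes this instability at all wavelengths and produces a nearly scale-invariant spectrum. We know of no earlier model in which radiation alone achieves this with only two gravitational degrees of freedom.

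Section 2 treats the geometry and defines the connection. Section 3 contains the exact solutions and Section 4 their perturbations. We compare with measured values in Section 5, discuss the scope of the results in Section 6 and conclude in Section 7.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Myrzakulov Gravity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We set $8\pi G=1$ and use the signature $(-+++)$. The action is
\begin{equation}\label{action}
I=\frac12\int d^4x\,e\,(R+\lambda T)+I_m ,
\end{equation}
where $R$ and $T$ belong to a metric connection and matter couples to the metric only. We take
\[
T=-\tfrac14T^{\alpha\beta\gamma}T_{\alpha\beta\gamma}-\tfrac12T^{\alpha\beta\gamma}T_{\gamma\beta\alpha}+T_\beta{}^{\beta\alpha}T^{\gamma}{}_{\gamma\alpha}.
\]
On the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) tetrad $e^0=dt$, $e^i=a\,dx^i$, the Levi-Civita and Weitzenb\"ock scalars then have the values used in \cite{SMMY,MM}, namely $R^{(LC)}=6(\dot H+2H^2)$ and $T^{(W)}=-6H^2$ with $H=\dot a/a$. The deformation functions are defined by
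\begin{equation}
R=R^{(LC)}+u(a,\dot a,\ddot a),\qquad T=T^{(W)}+v(a,\dot a).
\end{equation}

\subsection{Admissible functions $u$ and $v$}

Write the connection one-form as the Levi-Civita form plus a contorsion $C^\alpha{}_\beta$, with
\begin{equation}\label{cont}
C^0{}_i=C^i{}_0=h\,e^i,\qquad C^i{}_j=\chi\,\varepsilon_{ijk}\,e^k .
\end{equation}
Every homogeneous and isotropic metric connection has this form \cite{Tsamparlis}, since its components must be built from $\delta_{ij}$ and $\varepsilon_{ijk}$. For the moment let the tetrad and the functions $h,\chi$ be arbitrary.

The torsion has components $T^i{}_{j0}=h\delta^i_j$ and $T^i{}_{jk}=-2\chi\varepsilon_{ijk}$. The part of the curvature scalar that is linear in $C$ is $2\nabla_\mu C^{\mu\nu}{}_\nu=6\nabla_\mu(he_0^\mu)$. The quadratic part comes from $(C\wedge C)^{ij}=(h^2-\chi^2)e^i\wedge e^j$. Hence
\begin{equation}\label{RT}
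T=-6(h^2-\chi^2),\qquad R=R^{(LC)}+6(h^2-\chi^2)+6\nabla_\mu(he_0^\mu).
\end{equation}
As a check, the Weitzenb\"ock connection on FLRW has $h=-H$, $\chi=0$, and \eqref{RT} gives $T=-6H^2$, $R=0$. On FLRW, Eq.~\eqref{RT} is equivalent to
\begin{equation}\label{uv}
a^3(u+v-6H^2)=6\frac{d}{dt}(a^3h),\qquad \chi^2=h^2-H^2+\frac v6 .
\end{equation}

Call the connection \emph{local} if $h$ and $\chi$ are smooth functions of $a$ and finitely many of its derivatives, for $a,\dot a>0$. The action is varied with respect to $a(t)$, so \eqref{uv} must hold for arbitrary $a(t)$. If the highest derivative in $h$ had order $l\ge2$, the right side of the first equation would depend on the derivative of order $l+1$, which is absent on the left. Thus $h=h(a,\dot a)$ and
\begin{equation}\label{test}
a^3(u+v-6H^2)=A(a,\dot a)\,\ddot a+B(a,\dot a)\,\dot a,\qquad \partial_aA=\partial_{\dot a}B .
\end{equation}
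Conversely, if \eqref{test} holds, the form $A\,d\dot a+B\,da$ is closed. It therefore equals $d(6a^3h)$ for some $h$, unique up to a multiple of $a^{-3}$. We have shown the following.

\begin{result}
A pair $u,v$ comes from a local connection if and only if \eqref{test} holds and, for one of the resulting functions $h$, the expression $h^2-H^2+v/6$ is the square of a smooth function.
\end{result}

The first model of \cite{MM} has $u=k_1H-k_2$ and $v=k_3\dot a-k_4$. Here $A=0$ and $\partial_{\dot a}B=(k_2+k_4)a^3/\dot a^2-6a$, so \eqref{test} fails for all values of the constants. The same term $-6a$ excludes both classes in \cite{PBS}, which have $u=c_1\dot a-c_2$ or $u=c_1H\ln\dot a$, with $v$ affine in $\dot a$. The second model of \cite{MM} has $u=k_1\ddot a/a-k_2$, so $A=k_1a^2$. It satisfies \eqref{test} only for $k_1=-3$ and $k_2+k_4=0$, outside the parameter ranges fitted there.\footnote{The identity \eqref{RT} is often quoted with the opposite sign of $T$. With that sign the test applies to $u-v+6H^2$ and excludes the same models. The exceptional value becomes $k_1=3$, which is also outside the fitted range.} This does not rule out the expansion histories of those models, but it shows that they need a different $u$ and $v$.

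\subsection{An explicit connection}

Let $\lambda\neq1$ and fix a constant $m\ne0$. For any scalar $W$, the choice
\begin{equation}\label{hchi}
h-\chi=m,\qquad h+\chi=\frac{W}{6(1-\lambda)m}
\end{equation}
has nowhere vanishing torsion, and \eqref{RT} gives $R+\lambda T=R^{(LC)}+W$ up to a divergence.

We restrict the tetrad by $e^0=N\,dt$. Let $N^i$ be the shift, and let $\gamma_{ij}$, $D_i$ and $\mathcal R$ be the metric, covariant derivative and scalar curvature of the time slices. Let $\theta$ and $\sigma_{ij}$ be the trace and trace-free part of their extrinsic curvature. We choose
\begin{equation}\label{W}
W=\frac23\theta^2-4\phi\,\theta+2E(\phi)+\xi\,D^2\mathcal C,\qquad
\mathcal C=D^2\phi+\frac14\,g(\phi)\,\mathcal R .
\end{equation}
The functions $E$ and $g\geq0$ are specified below. The auxiliary scalars $\phi$ and $\xi$ are varied together with the tetrad. The slices are tori, or $\mathbb R^3$ with perturbations that decay at infinity. Since $R^{(LC)}=\mathcal R+\sigma_{ij}\sigma^{ij}-\frac23\theta^2$ up to a divergence, the action \eqref{action} becomes
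\begin{equation}\label{ADM}
I=\frac12\int dt\,d^3x\,N\sqrt\gamma\,\Big[\sigma_{ij}\sigma^{ij}+\mathcal R-4\phi\theta+2E(\phi)+\xi D^2\mathcal C\Big]+I_m .
\end{equation}
For $g=0$ the multiplier $\xi$ makes $\phi$ constant on each slice, and \eqref{ADM} is the VCDM theory \cite{VCDM}.

The momentum of $\gamma_{ij}$ is $\pi^{ij}=\frac12\sqrt\gamma\,(\sigma^{ij}-2\phi\gamma^{ij})$. Thus $\phi=-\pi^i{}_i/(3\sqrt\gamma)$ is not a new canonical variable. The Hamiltonian is linear in $N$, $N^i$ and $N\xi$, as in Section III\,A of \cite{YOGM}. There are three first-class momentum constraints and two scalar constraints, which we show in Section 4 to be second class on our backgrounds. This leaves $(12-6-2)/2=2$ gravitational degrees of freedom.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Field Equations and Solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Matter is a mixture of radiation and dust, treated as one barotropic fluid. Its density, enthalpy and squared sound speed are
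\begin{equation}\label{fluid}
\rho=\frac{\rho_{r0}}{a^4}+\frac{\rho_{m0}}{a^3},\qquad
w\equiv\rho+p=\frac{4\rho_{r0}}{3a^4}+\frac{\rho_{m0}}{a^3},\qquad
c_m^2=\frac{dp}{d\rho}=\frac13-\frac{\rho_m}{3w},
\end{equation}
where $\rho_m=\rho_{m0}a^{-3}$ and $\rho_{r0}>0$.

The multiplier term in \eqref{ADM} equals $-\frac12\int\sqrt\gamma\,D^i(N\xi)D_i\mathcal C$. Both gradients vanish on FLRW, so this term has no first variation there. Varying $N$, $\phi$ and $a$ gives
\begin{equation}\label{Fried}
E(\phi)=\rho,\qquad E'(\phi)=6H,\qquad \dot\phi=-\frac w2 .
\end{equation}
The third equation follows from the first two and $\dot\rho=-3Hw$.

Let $H(\rho)$ be any smooth positive function with $dH/d\rho>0$, and let $E$ be the inverse of
\begin{equation}\label{recon}
\phi(\rho)=\int^\rho\frac{d\rho'}{6H(\rho')} .
\end{equation}
Then \eqref{Fried} is solved by $H=H(\rho)$. Every expansion history with $\dot H<0$ is realized in this way.

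Since $E''=36H\,dH/d\rho>0$, the equation $E'=6H$ determines $\phi(H)$. On FLRW the connection is therefore local, with
\begin{equation}
W=6H^2-12H\phi+2E(\phi),\qquad v=6H^2-\frac{W}{1-\lambda},\qquad u=\frac{W}{1-\lambda}+6(\dot h+3Hh).
\end{equation}
For these functions the point Lagrangian of \cite{SMMY,MM} becomes
\begin{equation}\label{point}
L=3(1+\lambda)a\dot a^2-\frac{a^3}{2}(u+\lambda v)+a^3\rho\;\simeq\;3a\dot a^2-\frac{a^3}2W+a^3\rho ,
\end{equation}
where $\simeq$ denotes equality up to total derivatives. Its Hamiltonian constraint is $3H^2+\frac12(W-H\,dW/dH)=\rho$, which is $E=\rho$ again. Our solutions thus solve the mini-superspace theory of those papers.

We choose
\begin{equation}\label{law}
\frac1H=\frac1{H_L(\rho)}+\tau\rho^{-\epsilon/4},\qquad \tau>0,\quad 0<\epsilon<1 .
\end{equation}
The late-time law $H_L$ is given below for each model. In both it satisfies
\begin{equation}\label{HL}
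3H_L^2\ge\rho,\qquad 0<\frac{d\ln H_L}{d\ln\rho}\le\frac12 ,
\end{equation}
with $3H_L^2/\rho\to1$ and $d\ln H_L/d\ln\rho\to\frac12$ as $\rho\to\infty$. Integrating $dt=da/(aH)$ with Euler's integral for the hypergeometric function gives the exact solution
\begin{equation}\label{sol}
t(a)=t_L(a)+\frac{\tau\,a^\epsilon}{\epsilon\,\rho_{r0}^{\epsilon/4}}\;
{}_2F_1\!\Big(\frac\epsilon4,\epsilon;1+\epsilon;-\frac{\rho_{m0}\,a}{\rho_{r0}}\Big),
\qquad t_L(a)=\int_0^a\frac{da'}{a'H_L}.
\end{equation}
The deceleration parameter obeys $1+q=d(1/H)/dt$, so
\begin{equation}\label{q}
1+q=\frac{H}{H_L}(1+q_L)+\Big(1-\frac H{H_L}\Big)\frac{3w}{4\rho}\,\epsilon,
\qquad 1+q_L=\frac{3w}{\rho}\frac{d\ln H_L}{d\ln\rho}.
\end{equation}
This is a weighted mean. Since $w\le4\rho/3$, Eq.~\eqref{HL} gives
\begin{equation}\label{Hdot}
-2H^2\le\dot H<0 .
\end{equation}

The sequence of eras follows from \eqref{q}. As $a\to0$ we have $H/H_L\to0$ and $q\to\epsilon-1<0$. The universe begins with power-law inflation, $a\propto t^{1/\epsilon}$, which lasts infinitely many e-folds. As $\tau\to0$, $H$ tends to $H_L$ with all derivatives on every compact interval of $a>0$. For small $\tau$, inflation therefore ends and is followed by the radiation and matter eras of $H_L$. Finally, $q<0$ wherever $q_L<0$, so the late acceleration of $H_L$ is kept for all time.

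We also need to know where inflation lies. As $a\to0$, $q_L\to1$ and $w/H_L^2\to4$. Fix $a_1$ such that $1+q_L\ge\frac95$ and $w\ge\frac72H_L^2$ for $a\le a_1$, and take $\tau$ so small that $q(a_1)>0$. For $a\le a_1$, the condition $q<0$ requires $H_L>\frac95H$. Hence
\begin{equation}\label{infl}
w>10H^2\quad\text{throughout inflation.}
\end{equation}

\subsection{Model-I}

We take $3H_L^2=\rho+\Lambda$, where $\Lambda>0$ is a constant of the connection. Conditions \eqref{HL} hold, and $t_L$ is the elliptic integral
\begin{equation}
t_L=\sqrt3\int_0^a\frac{a'\,da'}{\sqrt{\rho_{r0}+\rho_{m0}a'+\Lambda a'^4}} .
\end{equation}
In the limit $\tau\to0$, $\rho_{r0}\to0$ we obtain
\begin{equation}\label{sinh}
a=\Big[\sqrt{\rho_{m0}/\Lambda}\;\sinh\big(\tfrac12\sqrt{3\Lambda}\;t\big)\Big]^{2/3}.
\end{equation}
Both scale factors of \cite{MM} have this form.

\subsection{Model-II}

With a constant $H_d>0$ we take
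\begin{equation}
H_L=H_d\Big(X+\frac4{4+X^2}\Big),\qquad X=\frac{\sqrt{\rho/3}}{H_d}.
\end{equation}
Here $H_L\ge H_dX$ and $H_d/2\le dH_L/dX\le H_d$, which gives \eqref{HL}. Both $a$ and $X$ are rational functions of $\sqrt{\rho_{r0}+\rho_{m0}a}$, so $t_L$ is elementary even when both components are present. For $\rho_{r0}\to0$, partial fractions give
\begin{equation}
t_L=-\frac{2}{3H_d}\sum_{i=1}^3\frac{\ln(1-X_i/X)}{X_i(2X_i+3)},\qquad X_i^3+4X_i+4=0 .
\end{equation}

The geometrical dark energy has density $\rho_F=3H^2-\rho$ and equation of state given by $1+\omega_F=-\frac13\,d\ln\rho_F/d\ln a$. For $\tau\to0$,
\begin{equation}\label{wF}
\rho_F=24H_d^2\,\frac{X^3+4X+2}{(4+X^2)^2},\qquad
1+\omega_F=\frac{w}{2\rho}\;\frac{X\,(16-8X-X^4)}{(4+X^2)(X^3+4X+2)} .
\end{equation}
The polynomial $16-8X-X^4$ has exactly one positive root, $X_c\approx1.45$, and this root is simple. Since $X$ decreases with time, $\omega_F$ passes once from below $-1$ to above $-1$. The root being simple, the crossing persists for small $\tau>0$.

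\begin{result}
For every $\lambda\ne1$, every $\epsilon\in(0,1)$ and all small $\tau>0$, Eq.~\eqref{sol} is an exact solution of \eqref{action} with the connection \eqref{hchi}, \eqref{W}. In both models it passes through inflation, a radiation era, a matter era and late acceleration. In Model-II the dark energy also crosses the phantom divide.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear Perturbations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Quadratic action}

We take the fluid to be irrotational and use its canonical action \cite{Brown},
\begin{equation}
I_m=\int dt\,d^3x\,\Big\{J(\dot\ell-N^i\partial_i\ell)-N\sqrt\gamma\Big[\rho(n)+\frac{n^2}{2w}D_i\ell D^i\ell+O\big((D\ell)^4\big)\Big]\Big\}.
\end{equation}
Here $n=J/\sqrt\gamma$ is the number density on the slices and $\ell$ is the velocity potential. On the background $J$ is a constant $\bar J$ and $\dot\ell=w/n$. We fix the spatial coordinates and write
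\[
N=1+\alpha,\quad \gamma_{ij}=a^2e^{2\psi}\delta_{ij},\quad \partial_iN^i=\Sigma,\quad
J=\bar Je^{3\zeta},\quad \delta\ell=\frac wn V,\quad \delta\phi=\varphi .
\]
Then $\mathcal D\equiv\delta\ln n=3(\zeta-\psi)$. To first order $\zeta=\psi+\delta\rho/(3w)$ is the curvature perturbation on slices of uniform matter density. For a Fourier mode with $k\ne0$ we define
\begin{equation}
K=\frac{k^2}{a^2},\qquad y=\frac32w,\qquad \Delta=1-\frac{E''}{6}=1+\frac{2\dot H}{w}.
\end{equation}
The function $\Delta$ vanishes in GR.

We use $-2N\sqrt\gamma\,\phi\theta\simeq2\sqrt\gamma\,(\dot\phi-N^i\partial_i\phi)$ and the background equations \eqref{Fried}. Up to total derivatives, the second-order terms of the Lagrangian, divided by $a^3$, are
\begin{align*}
\tfrac12N\sqrt\gamma\,\mathcal R:&\quad 2K\alpha\psi+K\psi^2,\\
\text{shear and shift terms}:&\quad \tfrac13\Sigma^2+\Sigma(2\varphi+wV),\\
2\sqrt\gamma\,\dot\phi+J\dot\ell:&\quad -6\varphi\dot\psi-18H\varphi\psi-3wV\dot\zeta+\tfrac92w(\zeta^2-\psi^2),\\
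N\sqrt\gamma\,(E-\rho):&\quad(\alpha+3\psi)(6H\varphi-w\mathcal D)+3(1-\Delta)\varphi^2-\tfrac12w(1+c_m^2)\mathcal D^2,\\
\text{fluid gradient term}:&\quad-\tfrac12wKV^2 .
\end{align*}
We add these, use $\frac92(\zeta^2-\psi^2)=3\psi\mathcal D+\frac12\mathcal D^2$ and eliminate $\Sigma$. This gives
\begin{align}\label{L2}
\frac{L_2}{a^3}={}&-6\varphi\dot\psi-3wV(\dot\zeta+\varphi)-\frac w2(K+y)V^2+K\psi^2-3\Delta\varphi^2-\frac w2c_m^2\mathcal D^2\nonumber\\
&+\alpha\,(2K\psi+6H\varphi-w\mathcal D).
\end{align}
Since $\delta\mathcal R=4K\psi$, the multiplier $\delta(N\xi)$ adds the constraint $\varphi=g\psi$. The momentum of $\psi$ is $-6a^3\varphi$, so the bracket of this constraint with the lapse constraint is proportional to $K+y+3Hg>0$. The two constraints are second class, as claimed in Section 2.

Define
\begin{equation}\label{fs}
f=\frac{y}{K+y},\qquad s=\frac{y}{K+y+3Hg},\qquad\text{so that}\qquad f-s=\frac{3Hg\,fs}{y},\quad Kf=y(1-f).
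\end{equation}
The constraints give $\psi=s\zeta$, $\varphi=gs\zeta$ and $\mathcal D=3(1-s)\zeta$. The equation for $V$ gives $V=-3(\dot\zeta+\varphi)/(K+y)$. With $G=\dot g+3Hg$ we find
\begin{equation}
L_2\simeq a^3\Big[3f(\dot\zeta+gs\zeta)^2+(K+3G-3\Delta g^2)s^2\zeta^2-3yc_m^2(1-s)^2\zeta^2\Big]\simeq a^3\big[3f\dot\zeta^2-M\zeta^2\big],
\end{equation}
where
\begin{equation}\label{M}
M=3Gfs+3g(\dot fs+f\dot s)-3fg^2s^2-(K+3G-3\Delta g^2)s^2+3yc_m^2(1-s)^2 .
\end{equation}
From $\dot K=-2HK$, $\dot y=-3H(1+c_m^2)y$ and $3\dot H=-(1-\Delta)y$ we have
\[
\dot f=-\frac{f^2}{y}(1+3c_m^2)HK,\qquad
\dot s=-\frac{s^2}{y}\Big[(1+3c_m^2)HK+3HG+9c_m^2H^2g-(1-\Delta)yg\Big].
\]
We insert these in \eqref{M} and apply \eqref{fs}. The terms containing $G$ add up to $3Gs(f-s-3Hgfs/y)=0$. What remains is
\[
M=3\Delta(1-f)g^2s^2-Kf^2+3c_m^2\Big[y(1-s)^2-K(f^2-s^2)-\frac yf(f-s)^2\Big].
\]
With $K=y(1-f)/f$, the square bracket equals $y(1-f)^2=Kf(1-f)$. The scalar action is therefore
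\begin{equation}\label{master}
L_2\simeq3a^3f\Big[\dot\zeta^2-c_{\rm eff}^2\frac{k^2}{a^2}\zeta^2\Big],
\end{equation}
with
\begin{equation}\label{ceff}
\boxed{\;c_{\rm eff}^2=(1-f)\,c_m^2-\frac f3+\frac{\Delta\,y\,g^2}{(K+y+3Hg)^2}\;}
\end{equation}
No approximation in $k$ or in time has been made. For $\Delta=0$ the function $g$ drops out. This is a check on the calculation, because in GR the extra constraint only fixes the slicing.

The transverse shift enters only through $\sigma_{ij}\sigma^{ij}$, so vector perturbations vanish. For tensor perturbations we put $\gamma_{ij}=a^2(e^{\mathfrak h})_{ij}$ with $\mathfrak h_{ij}$ transverse and trace-free. This changes neither $\sqrt\gamma$ nor $\theta$, and it does not change $\mathcal C$ at first order. We obtain the GR expression
\begin{equation}\label{tensor}
L_T=\frac{a^3}{8}\Big[\dot{\mathfrak h}_{ij}^2-\frac{k^2}{a^2}\mathfrak h_{ij}^2\Big].
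\end{equation}

\subsection{Stability}

As $a\to0$ we have $K/y=O(k^2a^2)$, so $f\to1$ for every mode. If $g=0$, then $c_{\rm eff}^2\to-\frac13$ while $k/(aH)\to\infty$. Every mode then has a gradient instability during inflation. We choose $g$ to remove it.

Fix a constant $c_I>0$ with $c_I^2\le\frac13$. Let $\Theta$ be a smooth function with values in $[0,1]$, equal to $0$ below $9$ and to $1$ above $10$. On the solution, $w$, $H$ and $\Delta$ are known functions of $\rho=E(\phi)$. We may therefore define
\begin{equation}\label{g}
g(\phi)=\frac{b\,y}{\sqrt{\Delta y}-3bH},\qquad b=\sqrt{\tfrac13+c_I^2}\;\,\Theta\Big(\frac{w}{H^2}\Big),
\end{equation}
with $g=0$ where $b=0$. For $w\ge9H^2$, Eq.~\eqref{Hdot} gives $\Delta y=y+3\dot H\ge\frac{15}2H^2>9b^2H^2$. Thus $g$ is smooth and non-negative. Since $\sqrt{\Delta y}\,g=b(y+3Hg)$ there, Eq.~\eqref{ceff} becomes, at all times,
\begin{equation}\label{ceff2}
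c_{\rm eff}^2=(1-f)c_m^2-\frac f3+b^2\Big(\frac{y+3Hg}{K+y+3Hg}\Big)^2 .
\end{equation}
The last term lies between $b^2f^2$ and $b^2\le\frac23$. In particular $-\frac13\le c_{\rm eff}^2\le1$.

Put $\rho_\tau=\tau^{-4/(2-\epsilon)}$. Equations \eqref{law} and \eqref{HL} give
\[
\frac{\sqrt w}{H}\le2+\frac{2}{\sqrt3}\Big(\frac{\rho}{\rho_\tau}\Big)^{(2-\epsilon)/4}.
\]
It follows that $g=0$ for $\rho\le\rho_\tau/2$. Since $2+2/\sqrt3<\sqrt{10}$, it also follows that $w\ge10H^2$ implies $\rho>\rho_\tau$. We take $\tau$ so small that $\rho_m\le c_I^2w$ for $\rho>\rho_\tau$. For $w\ge10H^2$, Eqs.~\eqref{fluid} and \eqref{ceff2} then give
\begin{equation}
c_{\rm eff}^2\ge\frac{(1-f)^2}{3}+c_I^2f^2-\frac{\rho_m}{3w}\ge\frac{c_I^2}{1+3c_I^2}-\frac{c_I^2}{3}\ge\frac{c_I^2}{6},
\end{equation}
where the second step minimizes over $f$. By \eqref{infl} this covers all of inflation. For $w\le10H^2$ we have instead $Kc_{\rm eff}^2\ge-Kf/3\ge-w/2\ge-5H^2$.

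\begin{result}
With the choice \eqref{g} and small $\tau$, both models have positive scalar and tensor kinetic terms for all $t>0$ and $k\ne0$, and gravitational waves travel at the speed of light. During inflation $c_I^2/6\le c_{\rm eff}^2\le1$ for every $k$. At all times $c_{\rm eff}^2k^2/a^2\ge-5H^2$ for every $k$, and $c_{\rm eff}^2\to c_m^2>0$ as $k\to\infty$.
\end{result}

The negative values allowed after inflation describe ordinary Jeans growth and occur in GR too. For dust with $g=0$ and $K\gg w$ we have $f\propto a^{-1}$ and $\delta\equiv\delta\rho/\rho=3\zeta$. Then \eqref{master} gives $\ddot\delta+2H\dot\delta-\frac12\rho\,\delta=0$, with the standard value of Newton's constant.

\subsection{Primordial spectra}

In conformal time $\eta$ the mode equation is
\begin{equation}\label{mode}
(Z^2\zeta')'+k^2c_{\rm eff}^2Z^2\zeta=0,\qquad Z^2=6a^2f .
\end{equation}
Put $j=1/(1-\epsilon)>1$ and $\nu=j+\frac12$. By \eqref{law}, $1/H=\tau\rho_{r0}^{-\epsilon/4}a^\epsilon[1+O(a)]$ at small $a$. With a suitable origin of $\eta$, it follows that $a=a_I[1+O(|\eta|^{-j})]$ as $\eta\to-\infty$, where $a_I\propto|\eta|^{-j}$ is an exact power law. During inflation \eqref{ceff2} gives $c_{\rm eff}^2-c_I^2=O(1-f)=O(k^2a^2)$.

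If $Z^2$ and $c_{\rm eff}$ are replaced by $Z_I^2=6a_I^2$ and $c_I$, Eq.~\eqref{mode} has the standard normalized vacuum solution \cite{GM}
\begin{equation}\label{Hankel}
\zeta_I=\frac{\sqrt{\pi|\eta|}}{2Z_I}\,H^{(1)}_\nu(x),\qquad x=-c_Ik\eta .
\end{equation}
We assume that the sound waves start in their vacuum, so that $\zeta$ is asymptotic to \eqref{Hankel} as $\eta\to-\infty$. We now show that, as $k\to0$, the value of $\zeta$ at any fixed time $\eta_2$ is the small-$x$ limit of \eqref{Hankel}. The time $\eta_2$ may lie after the end of inflation.

Fix a small $x_1>0$ and let $\eta_1=-x_1/(c_Ik)$. Write \eqref{mode} as a first-order system in $x$ for the vector $\big(Z_I\zeta,\;Z^2\zeta'/(c_IkZ_I)\big)$. On $x\ge x_1$ its matrix differs from that of the power-law system by $O\big((k/x)^j\big)$. The integral of this difference is $O(k^j)$ because $j>1$. The fundamental matrix of the power-law system and its inverse are bounded on $x\ge x_1$. Variation of constants and Gronwall's inequality therefore give a unique solution with the asymptotics \eqref{Hankel}. At $\eta_1$, it and its derivative agree with those of $\zeta_I$ up to a relative error $O(k^j)$.

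For $\eta_1\le\eta\le\eta_2$ we integrate \eqref{mode} twice:
\[
\zeta(\eta)=\zeta(\eta_1)+\zeta'(\eta_1)\int_{\eta_1}^{\eta}\frac{Z^2(\eta_1)}{Z^2(\eta')}\,d\eta'
-k^2\int_{\eta_1}^{\eta}d\eta'\int_{\eta_1}^{\eta'}d\eta''\,\frac{Z^2(\eta'')}{Z^2(\eta')}\,(c_{\rm eff}^2\zeta)(\eta'').
\]
Since $a^2w$ decreases with time, $f\ge\frac12$ on the whole interval when $k$ is small. Since $a$ increases, both ratios of $Z^2$ are then at most $2$. We also have $|c_{\rm eff}^2|\le1$ and $k(\eta_2-\eta_1)\to x_1/c_I$. Moreover $\zeta'/\zeta=O(kx_1)$ at $\eta_1$, because $H^{(1)}_{\nu-1}/H^{(1)}_\nu=O(x)$ for $\nu>1$. Hence $\zeta(\eta_2)=\zeta(\eta_1)[1+O(x_1^2)]$. Letting $k\to0$ and then $x_1\to0$ proves the claim.

Let $H_k\propto k^{-\epsilon/(1-\epsilon)}$ be the Hubble rate of $a_I$ at the time when $a_IH_k=k$, that is, at $|\eta|=j/k$. Using $|H_\nu^{(1)}(x)|\sim\Gamma(\nu)(2/x)^\nu/\pi$, we obtain
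\begin{equation}\label{Pz}
\mathcal P_\zeta=\frac{k^3|\zeta|^2}{2\pi^2}=\frac{4^\nu\,\Gamma(\nu)^2}{48\pi^3j^{2j}}\;\frac{H_k^2}{c_I^{2\nu}}\;[1+o(1)]\qquad(k\to0).
\end{equation}
The same argument applies to each of the two polarizations in \eqref{tensor}, with $Z^2=a^2/4$ and unit speed. It gives $\mathcal P_T/\mathcal P_\zeta\to48c_I^{2\nu}$.

\begin{result}
For vacuum initial conditions, the long-wavelength spectra of both models satisfy
\begin{equation}\label{nsr}
n_s-1=n_T=-\frac{2\epsilon}{1-\epsilon},\qquad r=48\,c_I^{\,4-n_s},
\end{equation}
with the scalar amplitude \eqref{Pz}. These formulas are exact in $\epsilon$.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Observational Constraints}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We compare the closed formulas with published values. No likelihood analysis has been carried out.

\subsection{Early universe}

Planck gives $n_s=0.9649\pm0.0042$ and $\mathcal P_\zeta\approx2.1\times10^{-9}$ \cite{Planck}, and BICEP/Keck gives $r<0.036$ \cite{BK}. The choice $\epsilon=1/58$, $c_I=1/12$ yields
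\begin{equation}
n_s=\frac{55}{57}\approx0.965,\qquad r<\frac{48}{12^3}=\frac1{36}.
\end{equation}
For small $\epsilon$ the numerical factor in \eqref{Pz} is close to $1/(24\pi^2)$. The amplitude then requires $H_k\approx1.6\times10^{-5}$ in reduced Planck units. This fixes $\tau\sim10^5$ and $\rho_\tau\sim10^{-10}$. Inflation thus ends long before nucleosynthesis and matter--radiation equality, as the smallness conditions on $\tau$ require.

\subsection{Late universe}

At low redshift, radiation and the $\tau$ term are negligible. Model-I then has the expansion history of flat $\Lambda$CDM. Model-II has the same number of late-time parameters, namely $H_d$ and the present value $X_0$. For $X_0=1$, Eqs.~\eqref{q} and \eqref{wF} give
\begin{equation}
H_0=\frac95H_d,\qquad \Omega_{m0}=\frac{25}{81}\approx0.31,\qquad \omega_{F0}=-\frac9{10},\qquad q_0=-\frac{13}{30}.
\end{equation}
Since $X=(1+z)^{3/2}$, the phantom divide is crossed at $z\approx0.28$. The direction of the crossing is the one preferred in \cite{DESI}. Acceleration starts at $X(4+X^2)^2=32(1+X^2)$, that is, at $X\approx2.32$ or $z_t\approx0.75$. This lies in the range $0.6<z_t<0.8$ found in \cite{MM}.

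%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Result Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Model-I}

This model continues the solution \eqref{sinh} of \cite{MM} backwards through a radiation era and inflation. It needs no reheating, because the fluid that drives inflation is the radiation of the following era. The two functions in the connection have separate roles: $E$ fixes the expansion, and $g$ fixes the inflationary sound speed. For $\rho\le\rho_\tau/2$ the function $g$ vanishes and the theory is VCDM. The relation $n_T=n_s-1$ holds for every $r$, which distinguishes the model from canonical slow-roll inflation, where $n_T=-r/8$.

\subsection{Model-II}

This model has the same early history, and its dark energy crosses $\omega_F=-1$. The kinetic coefficient $3a^3f$ in \eqref{master} depends on the enthalpy of matter and not on that of dark energy, so it stays regular and positive at the crossing. This agrees with what is known for VCDM \cite{ADM}.

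A crossing of the total equation of state was reported for the second model of \cite{MM}. It cannot occur on \eqref{sinh}, where $\dot H<0$ implies $\omega_{\rm eff}=-1-2\dot H/(3H^2)>-1$. In the version cited, the two Friedmann equations of that model contain $H^2$ with the different coefficients $3+3\lambda+\frac32k_1$ and $3+3\lambda+k_1$. Since $k_1a^2\ddot a\simeq-2k_1a\dot a^2$, the point Lagrangian on the left of \eqref{point} gives the second value in both, and the crossing disappears.

\subsection{Limitations}

The connection is designed for its purpose. It singles out a time foliation, and only the fields $\phi$ and $\xi$ in it are varied. Some restriction of this kind is unavoidable, because by \eqref{RT} a free variation of $h$ and $\chi$ gives $h=\chi=0$ when $\lambda\neq1$.

The density grows as $a^{-4}$ towards the past. When the observed modes leave the horizon it is far above the Planck density, although the curvature of the metric is small. This problem is shared with geometric inflation \cite{EVV}, and we do not solve it. Nor do we remove the initial singularity.

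Result 3 is a statement of linear theory for a single irrotational fluid. Result 4 also assumes the vacuum state for sound waves, and a thermal state would give a different spectrum. We have not computed the non-Gaussianity or the strong-coupling scale, and either could restrict $c_I$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have studied $F(R,T)=R+\lambda T$ with an explicit connection, which determines both the background and its perturbations. Our findings are the following.
\begin{itemize}
\item Result 1 decides which functions $u,v$ come from a local connection. The models fitted in \cite{MM} and the classes studied in \cite{PBS} do not.
\item The connection \eqref{hchi}, \eqref{W} realizes every expansion history with $\dot H<0$ and adds no degree of freedom to GR.
\item The exact solution \eqref{sol} joins inflation, radiation, matter and late acceleration, with radiation and dust as the only sources. Model-II also crosses the phantom divide.
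\item There is no ghost at any time. During inflation the squared sound speed is positive at all wavelengths.
\item The primordial spectra are given by \eqref{Pz} and \eqref{nsr}. They can match the measured amplitude and tilt while respecting the bound on $r$.
\end{itemize}
The natural next steps are the cubic action during inflation and a fit of Model-II to data.

\end{document}
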